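\documentclass[aps,prd,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tB}{t_{\rm BCS}}
\newcommand{\tO}{t_{\rm OV}}

\begin{document}

\title{Four colors suffice: Overhauser and BCS instabilities in dense (2+1)d QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the BCS or the Overhauser instability of the quark Fermi surface
grows faster in (2+1)d QCD at $\mu/g^2\gg1$. The framework is screened one-gluon
exchange in the rainbow-ladder approximation, with the quark self-energy
included. We reduce the non-Hermitian Overhauser equation exactly to a real
variational problem, and obtain analytic bounds without expanding in $1/N_c$.
The Overhauser instability is present below a critical value of $N_f/C_F$ that
lies between $8/3$ and $32$, and hence whenever $N_f\le N_c$. With two flavors
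it is the faster instability for every $N_c\ge4$. For $N_c\ge5$ it is the faster
one for all $N_f<N_c$. Neither instability occurs if $N_c\ge10$ and
$N_f\ge16N_c$.
\end{abstract}
\pacs{12.38.Aw, 71.10.Hf, 71.45.Lr}
\maketitle

\section{Introduction}

Gluon exchange can destabilize a quark Fermi surface in two ways. Two quarks may
pair, which leads to color superconductivity~\cite{early,Son}. A quark may also
bind to a hole on the opposite side of the surface, which leads to an Overhauser
density wave~\cite{ove,dgr}. In 3+1d at weak coupling, screening confines the
second mechanism to a very large number of colors~\cite{schu,rho}.

Jaikumar and Zahed~\cite{JZ} made the comparison in 2+1d, and Miransky
\textit{et al.}~\cite{MSSW} treated the BCS channel independently. Both gaps were
found to be of order $g^4/\mu$. Reference~\cite{JZ} concluded that the Overhauser
gap is the larger one for sufficiently large $N_c$. That conclusion rests on an
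expansion in $[7.24/(N_c-1)]^{1/2}$, so it does not reach $N_c\le8$. Both papers
omit the quark self-energy, which behaves as $\omega^{2/3}$~\cite{PALee,AIM} and
is of leading order at the scale $g^4/\mu$.

The effect of this self-energy on BCS pairing has since been worked out for
quantum critical metals. The pairing equation is the $\gamma$ model with
$\gamma=1/3$. Pairing disappears when the coupling in the self-energy exceeds
that in the pairing kernel by a factor of about $8.3$~\cite{AC,DST}. For equal
couplings, rigorous bounds on the critical temperature are known~\cite{KAY}.

Less is known about the particle-hole channel. The enhancement of the $2k_F$
vertex by a gauge field was computed in expansions in Refs.~\cite{AIM,MMLS}. The
closest work is that of Esterlis, Guo, Patel and Sachdev~\cite{EGPS}. They solved
the scale-invariant ladder equation numerically at wave number exactly $2k_F$,
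and found that its exponent becomes complex for strong enough gauge fluctuations.
This signals a density wave. A scale-invariant equation contains no energy scale,
however, and cannot decide between two instabilities when both are present.

Here we keep the self-energy, the bare frequency term and the curvature of the
Fermi surface together, and leave the wave number free. We compare the growth
rates of the two instabilities of the normal state at zero temperature. The new
results are a variational principle for the Overhauser channel, a proof that this
channel has a single finite threshold, and a proof that it overtakes BCS pairing
already at four colors. They are exact statements about the leading-order
rainbow-ladder equations. We do not claim control over diagrams outside that
class.

Section II fixes the gluon propagator and the quark self-energy. In Section III
we derive the two pairing equations, bound the BCS rate from above and the
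Overhauser rate from below, and compare them. Section IV gives our conclusions.

\section{Screening and self-energy in 2+1d}

We take the gauge group $SU(N_c)$ with $N_f$ massless two-component quarks, work
in Landau gauge, and write $C_F=(N_c^2-1)/2N_c$. For Euclidean frequency
$|\nu|\ll q\ll\mu$ the magnetic propagator is
\begin{equation}
\mathcal D(\nu,q)=\frac{|q|}{|q|^3+m_D^2|\nu|},\qquad
m_D^2=\frac{g^2N_f\mu}{4\pi}.
\end{equation}
This is Eq.~(25) of Ref.~\cite{MSSW}, whose normalization we follow. One flavor
there is two flavors here.

The limit $\mu/g^2\to\infty$ is taken at fixed $N_c$ and $N_f$. Frequencies and
momenta normal to the Fermi surface are then of order $g^4/\mu$, while tangential
momenta are of order $g^2$. Only the tangential momentum therefore enters
$\mathcal D$. Electric exchange is smaller by $(g^2/\mu)^{1/2}$~\cite{JZ,MSSW}
and is dropped.

Write the quark propagator as $1/(i\tilde\omega-\xi)$, with $\xi$ the distance
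from the Fermi surface. In the rainbow equation, the integral over $\xi$ depends
only on the sign of the internal frequency. The self-consistent solution is thus
the familiar one~\cite{PALee,AIM},
\begin{equation}
\tilde\omega=\omega+\frac{g^2C_F}{2}\int\frac{d\nu\,dq}{(2\pi)^2}\,
\mathcal D(\nu,q)\sgn(\omega+\nu)
=\omega+\omega_0^{1/3}|\omega|^{2/3}\sgn\omega ,
\end{equation}
with
\begin{equation}
\omega_0=\frac{(g^2C_F)^3}{(2\sqrt3\,\pi)^3m_D^2}
=\frac{g^4C_F^3}{6\sqrt3\,\pi^2N_f\,\mu}.
\end{equation}
We have used the constant
\begin{equation}
c=\int_0^\infty\frac{q\,dq}{1+q^3}=\int_0^\infty\frac{dq}{1+q^3}
=\frac{2\pi}{3\sqrt3}\simeq1.2092 .
\label{c}
\end{equation}

\section{Pairing equations and growth rates in 2+1d}

\subsection{The two channels}

A solution of the homogeneous ladder equation at total Euclidean frequency
$\Omega>0$ corresponds to a pole of the retarded response at $i\Omega$. It
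describes a mode that grows at the rate $\Omega$ without oscillating. This is
what we mean by an instability throughout.

For the Overhauser channel, take a color-singlet quark-hole pair with total
momentum $P\simeq2\mu$. The two lines have frequencies
$\omega_\pm=\omega\pm\Omega/2$ and energies
$\xi_\pm=\pm k_\parallel+\varepsilon$, where
$\varepsilon=k_\perp^2/2\mu+P/2-\mu$. One has
\begin{equation}
-\int\frac{dk_\parallel}{2\pi}\,
\frac{1}{(i\tilde\omega_+-\xi_+)(i\tilde\omega_--\xi_-)}
=\frac{\Theta(|\omega|-\Omega/2)}
{|\tilde\omega_++\tilde\omega_-|+2i\varepsilon\sgn\omega}.
\end{equation}
The minus sign is supplied by the opposite velocities at the two ends of a
magnetic rung. The pair vertex therefore obeys
\begin{equation}
F(\omega,k_\perp)=g^2C_F\int_{|\omega'|>\Omega/2}
\frac{d\omega'dk_\perp'}{(2\pi)^2}\,
\frac{\mathcal D(\omega-\omega',k_\perp-k_\perp')\,F(\omega',k_\perp')}
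{|\tilde\omega'_++\tilde\omega'_-|+2i\varepsilon'\sgn\omega'} .
\label{ladder}
\end{equation}
For a color-antisymmetric diquark at rest, $\varepsilon$ is absent and $C_F$ in
the rung is replaced by $(N_c+1)/2N_c=C_F/(N_c-1)$. The diquark vertex is constant
over tangential distances of order $g^2$, so the $k'_\perp$ integral acts on
$\mathcal D$ alone.

We set $\omega=\Omega x/2$ and $k_\perp=(m_D^2\Omega/2)^{1/3}k$, and measure
energies in units of $\omega_0^{1/3}(\Omega/2)^{2/3}$. Define
\begin{equation}
\Omega=2\omega_0t^3,\qquad N=N_c-1,\qquad \beta=\frac{\sqrt3\,N_f}{4C_F}.
\end{equation}
Let $\psi$ be the vertex divided by the energy denominator. On $|x|>1$ the two
equations become
\begin{align}
\text{BCS:}&& N\,W\psi(x)&=\frac13\int\frac{\psi(x')\,dx'}{|x-x'|^{1/3}},
\label{BCS}\\
\text{Overhauser:}&& (W+i\epsilon\sgn x)\,\psi(x,k)
&=\int D(x-x',k-k')\,\psi(x',k')\,dx'dk',
\label{OV}
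\end{align}
where
\begin{gather}
W=t|x|+s,\qquad s=\tfrac12\left[(|x|+1)^{2/3}+(|x|-1)^{2/3}\right],\\
\epsilon=\beta(k^2-p),\qquad D(\nu,q)=\frac1{6c}\,\frac{|q|}{|q|^3+|\nu|}.
\end{gather}
The real parameter $p$ is proportional to $2\mu-P$.

Solutions are required to satisfy $\int W|\psi|^2<\infty$. Let $\tB(N)$ be the
supremum of the $t>0$ for which Eq.~(\ref{BCS}) has a nonzero solution. Define
$\tO(\beta)$ in the same way from Eq.~(\ref{OV}), allowing any $p$. Each is set
to zero if there is no solution. The growth rates are
$\Omega_{\rm BCS}=2\omega_0\tB^3$ and $\Omega_{\rm OV}=2\omega_0\tO^3$.

Functions even ($+$) or odd ($-$) in $x$ can be restricted to $x>1$, where the
kernels are
\begin{align}
V_\pm&=D(x-x',k-k')\pm D(x+x',k-k'),\\
U_\pm&=\int V_\pm\,dk'=\tfrac13\left[|x-x'|^{-1/3}\pm(x+x')^{-1/3}\right].
\end{align}
All four kernels are pointwise nonnegative. Also, $1-s/x^{2/3}$ is a power series
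in $x^{-2}$ with nonnegative coefficients, so
\begin{equation}
0\le1-s/x^{2/3}\le(1-2^{-1/3})\,x^{-2}<0.2063\,x^{-2}.
\label{s}
\end{equation}

We shall use Schur's test repeatedly. For a symmetric kernel $T\ge0$ and any
function $h>0$, it states that
$|\langle f,Tf\rangle|\le\int(Th/h)|f|^2$. The relevant integrals are
\begin{equation}
\int_0^\infty U_\pm(x,x')\Big(\frac{x}{x'}\Big)^{5/6}dx'=\Lambda_\pm x^{2/3},
\qquad
\Lambda_\pm=\tfrac13\left[2B(\tfrac16,\tfrac23)\pm B(\tfrac16,\tfrac16)\right],
\label{mellin}
\end{equation}
with $\Lambda_+\simeq8.3069$ and $\Lambda_-\simeq0.5964$. Take $h=x^{-5/6}$. In
the odd sector, the excluded range $0<x'<1$ removes at least
$\int_0^1U_-dx'=x^{2/3}-s$ from Eq.~(\ref{mellin}). As quadratic forms,
therefore,
\begin{equation}
\pm V_+\le\Lambda_+x^{2/3},\qquad \pm V_-\le s-0.4\,x^{2/3},
\label{schur}
\end{equation}
and the same bounds hold for $U_\pm$.

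\subsection{BCS growth rate}

By Eq.~(\ref{schur}), Eq.~(\ref{BCS}) has no odd solution. In the even sector,
$W^{-1/2}U_+W^{-1/2}$ is compact for $t>0$. Indeed, $x^{-1/3}U_+x^{-1/3}$ is
bounded, $x^{2/3}/W$ vanishes at infinity, and convolution with a locally
integrable function is compact on a bounded set. The largest eigenvalue decreases
continuously and strictly to zero as $t$ grows. The value $\tB$ is the point, if
there is one, at which this eigenvalue equals $N$.

As $t\to0$, the trial function $x^{-5/6}$ on a long interval gives a Rayleigh
quotient arbitrarily close to $\Lambda_+$. Hence $\tB>0$ for $N\le8$.

For $N\ge3$ we need an upper bound. Split off the kernel
$U_0=\frac23\max(x,x')^{-1/3}$, which underlies the usual differential
approximation~\cite{Son,JZ,DST}. The remainder $U_+-U_0$ is pointwise nonnegative
by convexity. Since $U_0$ contributes exactly $8$ to $\Lambda_+$, Schur's test
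gives $U_+\le U_0+0.31\,x^{2/3}$. Put $r=x^{1/3}$ and $f=3r^2\psi$. To prove
$\tB\le t$ it then suffices to show that
\begin{equation}
\int_1^\infty\!\!\int_1^\infty\frac{2f(r)f(r')}{\max(r,r')}\,dr\,dr'
\le\int_1^\infty\mathcal Mf^2dr,\qquad
\mathcal M=N\Big(tr+\frac{s}{r^2}\Big)-0.31 .
\label{goal}
\end{equation}

Let $n=N-0.31$, $\mathcal M_0=Ntr+n$ and $r_0=0.94$. For $N\ge3$,
Eq.~(\ref{s}) gives $\mathcal M\le\mathcal M_0$ and
\begin{equation}
\int_1^\infty\Big(\frac1{\mathcal M}-\frac1{\mathcal M_0}\Big)dr
\le\frac{0.2063\,N}{5\,(0.7937N-0.31)\,\mathcal M_0(1)}
\le\int_{r_0}^1\frac{dr}{\mathcal M_0}.
\label{shift}
\end{equation}
With $y=n/Ntr$, the equation $(r^2\Phi')'=-2\Phi/\mathcal M_0$ reads
$y(1+y)\Phi_{yy}+(2/n)\Phi=0$. The solution that vanishes at $r=\infty$ is an
integral of a Legendre function,
\begin{equation}
\Phi=\int_0^yP_{-1/2+i\kappa}(1+2y')\,dy',\qquad \kappa^2=\frac2n-\frac14 .
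\end{equation}
Suppose that this Legendre function is positive for $0\le y'\le n/Ntr_0$. Then
$\Phi$ is positive and decreasing for $r\ge r_0$. Using Eq.~(\ref{shift}) and
integrating by parts, we find for $r\ge1$
\begin{equation}
\int_1^\infty\frac{2\Phi(r')\,dr'}{\max(r,r')\,\mathcal M(r')}
\le\int_{r_0}^\infty\frac{2\Phi(r')\,dr'}{\max(r,r')\,\mathcal M_0(r')}
=\Phi(r)+\frac{r_0^2\Phi'(r_0)}{r}\le\Phi(r).
\end{equation}
Schur's test with $h=\Phi/\mathcal M$ then proves Eq.~(\ref{goal}).

It remains to find where the Legendre function is positive. Mehler's
formula~\cite{HTF},
\begin{equation}
P_{-1/2+i\kappa}(\cosh\eta)=\frac{\sqrt2}{\pi}\int_0^\eta
\frac{\cos\kappa z\;dz}{\sqrt{\cosh\eta-\cosh z}},
\end{equation}
shows positivity for all $\eta$ when $\kappa^2\le0$. Thus $\tB=0$ for $N\ge9$, and
\begin{equation}
\Omega_{\rm BCS}>0\quad\Longleftrightarrow\quad N_c\le9 .
\label{nine}
\end{equation}
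This is the threshold of Refs.~\cite{AC,DST} with the color factors of QCD.

For $3\le N\le8$, Mehler's formula gives positivity up to $\eta=\pi/2\kappa$,
which exceeds $2.23$. Beyond that point we use the connection formula~\cite{HTF}
\begin{equation}
P_{-1/2+i\kappa}(\cosh\eta)=\frac{2e^{-\eta/2}}{\kappa\sqrt\pi}\,
{\rm Im}\left[\frac{\Gamma(1+i\kappa)}{\Gamma(\frac12+i\kappa)}\,e^{i\kappa\eta}\,
{}_2F_1\!\left(\tfrac12,\tfrac12-i\kappa;1-i\kappa;e^{-2\eta}\right)\right].
\end{equation}
Every coefficient of the hypergeometric series after the first has modulus at
most $1/2$. Its phase is therefore less than $0.006$ in magnitude for
$\eta>2.23$. The ratio of gamma functions has phase
\begin{equation}
\phi=\sum_{j\ge1}(-1)^{j-1}\alpha_j,\qquad \alpha_j=\arctan\frac{2\kappa}{j}.
\end{equation}
The sequence $\alpha_j$ is decreasing and convex, so
$0<\phi\le\alpha_1-\alpha_2+\alpha_3-\alpha_4/2$. Positivity thus holds up to any
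$\eta_N$ with $\kappa\eta_N+\phi+0.006\le\pi$. It follows that
\begin{equation}
\tB(N)\le\frac{1-0.31/N}{0.94\,\sinh^2(\eta_N/2)} .
\label{tB}
\end{equation}
Table~\ref{tabB} lists the three cases we need.

\begin{table}[h]
\caption{Upper bounds in the BCS channel.}
\label{tabB}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$N_c$ & $\kappa$ & upper bound on $\phi$ & $\eta_N$ & upper bound on $\tB$\\ \hline
4 & 0.70249 & 0.610 & 3.595 & $0.1108<1/9$\\
5 & 0.54038 & 0.543 & 4.79 & $0.0332<1/30$\\
6 & 0.42005 & 0.471 & 6.34 & $0.00707<1/140$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Overhauser growth rate}

\subsubsection{Reduction to a real variational problem}

The curvature term makes Eq.~(\ref{OV}) non-Hermitian, so the Rayleigh-Ritz
method does not apply to it directly. Write $\psi=u+i\sgn(x)\,v$, with $u$ and $v$
even in $x$. Then
\begin{equation}
(W-V_+)u=\epsilon v,\qquad Av=-\epsilon u,\qquad A\equiv W-V_- .
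\label{system}
\end{equation}
Equations~(\ref{s}) and (\ref{schur}) give
\begin{equation}
tx+0.4\,x^{2/3}\le A\le1.6\,W .
\label{A}
\end{equation}
The odd-frequency operator $A$ is thus positive at every growth rate. This is a
consequence of the self-energy, which in the singlet channel has the same color
factor as the rung.

We can now eliminate $v$. The same device is used for complex conductivities and
for Dirac operators~\cite{schurc}. Define
\begin{equation}
\mathcal N[u]=\langle u,Wu\rangle+\langle\epsilon u,A^{-1}\epsilon u\rangle,
\qquad
\lambda(t,p,\beta)=\sup_u\frac{\langle u,V_+u\rangle}{\mathcal N[u]} .
\label{var}
\end{equation}
For $t,\beta>0$, the form $\mathcal N$ is equivalent to $\int(x+k^4/x)|u|^2$. The
ratio $x^{2/3}/(x+k^4/x)$ vanishes at infinity in the $(x,k)$ half-plane. By the
argument used in the BCS case, $V_+$ is compact relative to $\mathcal N$, and the
supremum is attained.

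A solution of Eq.~(\ref{system}) satisfies $\langle u,V_+u\rangle=\mathcal N[u]$,
so it requires $\lambda\ge1$. Conversely, if $\lambda=1$, a maximizer $u$ and
$v=-A^{-1}\epsilon u$ solve Eq.~(\ref{system}). Moreover, $\lambda$ is continuous
in $t$ and at most $\Lambda_+/t$. So if $\lambda>1$ at some $t$, there is a
solution at a strictly larger $t$. We conclude that
\begin{equation}
\tO(\beta)=\sup\{t>0:\ \lambda(t,p,\beta)\ge1\ \text{for some }p\}.
\label{principle}
\end{equation}

The parameter $\beta$ enters Eq.~(\ref{var}) only as a factor $\beta^2$ in a
positive term of $\mathcal N$. Hence $\tO$ is nonincreasing in $\beta$. In
particular, there is a single value $\beta_*$ below which the instability is
present and above which it is absent. We show next that $0<\beta_*<\infty$.

\subsubsection{Upper bounds}

Let $\bar u(x)=(\int|u|^2dk)^{1/2}$. Young's inequality in $k$ gives
$\langle u,V_+u\rangle\le\langle\bar u,U_+\bar u\rangle$. Every Overhauser solution
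therefore has $\langle\bar u,W\bar u\rangle<\langle\bar u,U_+\bar u\rangle$, which
means
\begin{equation}
t<\tB(1).
\label{two}
\end{equation}

For large $\beta$ there is no solution at all. By Eq.~(\ref{A}),
$\mathcal N[u]\ge\int(W+\epsilon^2/1.6W)|u|^2$. For every real $y$,
\begin{equation}
\int_{-\infty}^\infty\frac{dk}{1+(k^2-y)^2}
=\pi\left[\frac{\sqrt{1+y^2}+y}{2(1+y^2)}\right]^{1/2}
\le\pi\Big(\frac{3\sqrt3}{8}\Big)^{1/2}.
\end{equation}
Since $W\ge2^{-1/3}x^{2/3}$, this gives
$\int dk\,(W+\epsilon^2/1.6W)^{-1}\le3.2\,\beta^{-1/2}x^{-1/3}$ for all $t$ and
$p$. With $f(x)=\int|u|\,dk$, the Cauchy-Schwarz inequality yields
\begin{equation}
\mathcal N[u]\ge\frac{\sqrt\beta}{3.2}\int x^{1/3}f^2dx .
\end{equation}
On the other hand, $D\le(2^{2/3}/18c)\,|\nu|^{-2/3}<0.073\,|\nu|^{-2/3}$. Schur's
test with $h=x^{-2/3}$ then gives
\begin{equation}
\langle u,V_+u\rangle\le0.073\times3B(\tfrac13,\tfrac13)\int x^{1/3}f^2dx,
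\qquad 3B(\tfrac13,\tfrac13)<15.9 .
\end{equation}
Hence $\lambda<3.72/\sqrt\beta$ for all $t$ and $p$, and
\begin{equation}
\beta_*<8\sqrt3 .
\label{upper}
\end{equation}

\subsubsection{The magnetic attraction}

Lower bounds follow from trial functions. With $r=x^{1/3}$ and a profile
$m(r)\ge0$, take
\begin{equation}
u=\frac{m(r)}{r^2}\,\frac{e^{-k^2/2\ell^2r^2}}{\sqrt{2\pi}\,\ell r},
\qquad p=\delta\ell^2 .
\label{trial}
\end{equation}
In $\langle u,V_+u\rangle$ the transfer $k-k'$ has a Gaussian distribution of
variance $\ell^2(r^2+r'^2)$. Let $w$ be the ratio of the smaller of $r,r'$ to the
larger. Then
\begin{equation}
\frac{2\sqrt\pi}{3}\langle u,V_+u\rangle=\frac{2\sqrt2}{c}\int_0^1H(w)R(w)\,dw,
\qquad R(w)=\int_1^\infty m(r)\,m(r/w)\,\frac{dr}{r},
\label{gain}
\end{equation}
where
\begin{equation}
H=\sum_\pm\frac{a}{\rho_\pm}J(a\rho_\pm),\qquad
J(a)=\int_0^\infty\frac{q\,e^{-a^2q^2/2}}{1+q^3}\,dq,\qquad
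a=\frac1{\ell\sqrt{1+w^2}},\qquad \rho_\pm=(1\pm w^3)^{1/3}.
\end{equation}

We first bound $J$ by a polynomial. Put $\chi(z)=e^{-z}-1+z$. From
$q/(1+q^3)=q^{-2}-q^{-2}/(1+q^3)$ and Eq.~(\ref{c}),
\begin{equation}
J(a)=c-\sqrt{\frac\pi2}\,a+\frac c2a^2
-\frac{a^3}{2\sqrt2}\int_0^\infty\frac{\chi(z)}{z^{3/2}}\,
\frac{q^2}{1+q^3}\,\frac{dq}{q},\qquad z=\frac{a^2q^2}{2}.
\end{equation}
Apply the Cauchy-Schwarz inequality with measure $dq/q$. The squared norms of the
two factors are
\begin{equation}
\frac12\int_0^\infty\frac{\chi^2}{z^4}\,dz=\frac{4\ln2-1}{6},\qquad
\int_0^\infty\frac{q^3\,dq}{(1+q^3)^2}=\frac c3 ,
\end{equation}
where the first follows from three integrations by parts. Thus, for all $a>0$,
\begin{equation}
J(a)\ge c-\sqrt{\frac\pi2}\,a+\frac c2a^2-0.1221\,a^3 .
\label{J}
\end{equation}

Next define $E(z)=\frac12[(1-z)^{-1/3}+(1+z)^{-1/3}]-1\ge0$, so that
$\sum_\pm\rho_\pm^{-1}=2+2E(w^3)$. Concavity gives $\sum_\pm\rho_\pm^2\le2$. The
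binomial coefficients obey $|\binom{1/3}{j}|\le\frac12|\binom{-1/3}{j}|$ for
$j\ge2$, which gives $\sum_\pm\rho_\pm\ge2-E(w^3)$. Inserting Eq.~(\ref{J}) in
$H$, we obtain
\begin{equation}
H(w)\ge Q(a)+\theta\,E(w^3),\qquad
Q(a)=2ca-\sqrt{2\pi}\,a^2+ca^3-0.2442\,a^4 .
\label{H}
\end{equation}
Here $\theta$ is any lower bound for $ca(2-a^2/2)$ on
$1/(\sqrt2\ell)\le a\le1/\ell$. This function is concave, so it is enough to check
the endpoints.

The average of $Q$ is elementary,
\begin{equation}
\bar Q=\int_0^1Q\,dw=\frac{2c\ln(1+\sqrt2)}{\ell}-\frac{\pi\sqrt{2\pi}}{4\ell^2}
+\frac{c}{\sqrt2\,\ell^3}-0.2442\,\frac{\pi+2}{8\ell^4}.
\end{equation}
We also need an upper bound $Q_m$ for $Q$. The quadratic $Q''$ has no real zero,
so $Q$ is concave. Its maximum lies between $a=1.08$ and $a=1.10$ and is less than
$0.880$. For $a\le7/8$ we have $Q\le Q(7/8)<0.864$.

\subsubsection{The kinetic and curvature terms}

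For the trial function (\ref{trial}), the bound $s\le x^{2/3}$ and the lower bound
in Eq.~(\ref{A}) give
\begin{equation}
\frac{2\sqrt\pi}{3}\mathcal N[u]\le\int_1^\infty\frac{dr}{r}\,m^2
\left[\frac{1+tr}{\ell}
+\beta^2\ell^3\,\frac{\frac34-\delta r^{-2}+\delta^2r^{-4}}{0.4+tr}\right].
\label{cost}
\end{equation}

To bound $\beta_*$, choose $\ell=2/3$, $\delta=0$, and $m=1$ on $[1,r_1]$ with
$m=0$ beyond. Let $t\to0$ and then $r_1\to\infty$, so that $R(w)/\ln r_1$
increases to $1$. For this $\ell$ we have $\bar Q>0.8588$ and may take
$\theta=1.587$. Also $\int_0^1(1-w^3)^{-1/3}dw=c$, and Jensen's inequality gives
\begin{equation}
\int_0^1E(w^3)\,dw\ge\tfrac12\left[c+(5/4)^{-1/3}\right]-1>0.0687 .
\end{equation}
Per unit of $\ln r_1$, the right side of Eq.~(\ref{gain}) then exceeds $2.263$.
The right side of Eq.~(\ref{cost}) tends to $\frac32+\frac59\beta^2$, which is less
than $2.241$ at $\beta^2=4/3$. Hence
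\begin{equation}
\beta_*>2/\sqrt3 .
\label{lower}
\end{equation}

To bound the growth rate itself, choose
\begin{equation}
m=\zeta^2(1-\zeta),\qquad \zeta=\frac1{1+br},\qquad
\zeta_0=\frac1{1+b}.
\end{equation}
Then $|dr|/r=|d\zeta|/\zeta(1-\zeta)$, and all integrals reduce to
\begin{equation}
M_j=\int_0^{\zeta_0}\zeta^{3+j}(1-\zeta)\,d\zeta,\qquad
L_j=\int_0^{\zeta_0}\frac{\zeta^j\,d\zeta}{1-\zeta}
=-\ln(1-\zeta_0)-\sum_{i=1}^j\frac{\zeta_0^i}{i}.
\end{equation}
The Cauchy-Schwarz inequality gives $R\le M_0$, and direct integration gives
\begin{equation}
K\equiv2\int_0^1R\,dw=M_{-1}-(1-\zeta_0)^2L_2 .
\end{equation}
Furthermore,
\begin{equation}
\frac{m(r/w)}{m(r)}=\frac{w^2}{[1-(1-w)\zeta]^{3}}\ge w^2\left[1+(1-w^3)\zeta\right],
\end{equation}
so that $R\ge w^2[M_0+(1-w^3)M_1]$.

For the first term of Eq.~(\ref{H}) we use $QR\ge Q_mR-(Q_m-Q)M_0$. For the second
we use the lower bound on $R$, together with
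\begin{equation}
\int_0^1E\,dz=\tfrac34\,2^{2/3}-1>0.1905,\qquad
\int_0^1(1-z)E\,dz=\tfrac9{10}\,2^{2/3}-\tfrac75>0.0286 .
\end{equation}
The right side of Eq.~(\ref{gain}) is therefore at least
\begin{equation}
\mathcal G=\frac{\sqrt2}{c}\left[2M_0\bar Q-Q_m(2M_0-K)
+\theta\,(0.127M_0+0.019M_1)\right].
\label{G}
\end{equation}

In Eq.~(\ref{cost}), convexity of the reciprocal gives
$(0.4+tr)^{-1}\le\zeta[\frac52\zeta+\frac bt(1-\zeta)]$. The right side of that
equation is therefore at most
\begin{equation}
\mathcal C=\frac1\ell\left[M_0+\frac tb(M_{-1}-M_0)\right]+\beta^2\ell^3X .
\label{C}
\end{equation}
With $Y=\zeta_0^8/(1-\zeta_0)-8L_7$, the curvature integral is
\begin{align}
X={}&\frac34\left[\frac52M_2+\frac bt(M_1-M_2)\right]
-\delta b^2\left[\frac52L_7+\frac bt\,\frac{\zeta_0^7}{7}\right]\nonumber\\
&+\delta^2b^4\left[\frac54\left(\frac{\zeta_0^9}{(1-\zeta_0)^2}-9Y\right)
+\frac bt\,Y\right].
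\end{align}
Whenever $\mathcal G>\mathcal C$ we have $\lambda>1$, and so $\tO(\beta)>t$.
Table~\ref{tabO} evaluates these closed expressions for three sets of parameters.
Since $\tO$ is nonincreasing in $\beta$, it proves that
\begin{equation}
\tO>\frac19\ \ \text{for }\beta^2\le\frac{16}{75},\qquad
\tO>\frac1{30}\ \ \text{for }\beta^2\le\frac{25}{48},\qquad
\tO>\frac1{140}\ \ \text{for }\beta^2\le\frac{243}{400}.
\label{tO}
\end{equation}

\begin{table}[h]
\caption{Lower bounds in the Overhauser channel. $\mathcal G$ is rounded down and
$\mathcal C$ is rounded up.}
\label{tabO}
\begin{ruledtabular}
\begin{tabular}{cccc}
$(t,\beta^2)$ & $(1/9,\,16/75)$ & $(1/30,\,25/48)$ & $(1/140,\,243/400)$\\
$(b,\ell,\delta)$ & $(1/5,\,8/7,\,1)$ & $(1/10,\,7/8,\,5/4)$ & $(1/29,\,3/4,\,0)$\\
\hline
$Q_m$ & 0.864 & 0.880 & 0.880\\
$\theta$ & 1.353 & 1.635 & 1.773\\
$\bar Q$ & 0.838593 & 0.873223 & 0.872819\\
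$M_{-1}$ & 0.072338 & 0.079685 & 0.082802\\
$M_0$ & 0.040188 & 0.046569 & 0.049481\\
$M_1$ & 0.024559 & 0.030105 & 0.032825\\
$K$ & 0.055360 & 0.070796 & 0.080616\\
$X$ & 0.034063 & 0.053010 & 0.078154\\
\hline
$\mathcal G$ & 0.06236 & 0.08452 & 0.09646\\
$\mathcal C$ & 0.06165 & 0.08434 & 0.09521
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Comparison of the two rates}

Equations~(\ref{upper}) and (\ref{lower}) place the Overhauser threshold at
\begin{equation}
\frac83<\Big(\frac{N_f}{C_F}\Big)_*<32 .
\label{threshold}
\end{equation}
If $N_f\le N_c$, then $N_f/C_F\le2N_c^2/(N_c^2-1)\le8/3$, and the instability is
present. If $N_f\ge16N_c$, then $N_f/C_F>32$, and it is absent for every $p$.

We now combine Eq.~(\ref{tO}) with Table~\ref{tabB}.
\begin{itemize}
\item For $N_c=4$ and $N_f\le2$, we have $\beta^2\le16/75$, so $\tO>1/9>\tB$.
\item For $N_c=5$ and $N_f\le4$, we have $\beta^2\le25/48$, so $\tO>1/30>\tB$.
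\item For $6\le N_c\le9$ and $N_f<N_c$, we have $N_f/C_F\le2N_c/(N_c+1)\le9/5$,
that is $\beta^2\le243/400$. Since $\tB$ decreases with $N$, $\tO>1/140>\tB$.
\item For $N_c\ge10$ and $N_f\le N_c$, Eqs.~(\ref{nine}) and (\ref{threshold}) give
$\tO>0=\tB$.
\end{itemize}
This establishes our main result,
\begin{equation}
\boxed{\ \Omega_{\rm OV}>\Omega_{\rm BCS}\quad
\text{for } N_c=4,\ N_f\le2,\quad\text{and for all } N_c\ge5,\ N_f<N_c .\ }
\label{main}
\end{equation}

For two flavors and any $N_c\ge4$, the first bound in Eq.~(\ref{tO}) applies and
gives $\Omega_{\rm OV}>2\omega_0/729$. The ratio
$\Omega_{\rm OV}/\Omega_{\rm BCS}$ then exceeds $(30/9)^3>37$ at $N_c=5$, and
$(140/9)^3>3700$ for $6\le N_c\le9$. For two colors the order is reversed. By
Eq.~(\ref{two}), the BCS mode then outgrows every Overhauser mode, whatever $N_f$
is.

References~\cite{JZ,DST} estimate a gap by the infrared cutoff at which the static
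linearized equation first has a solution. In Eqs.~(\ref{BCS}) and (\ref{OV}) this
amounts to reading $\Omega/2$ as the cutoff and replacing $s$ by $x^{2/3}$.
Equations~(\ref{s}), (\ref{schur}) and (\ref{A}) survive this replacement, and so
do all the bounds derived from them. The ordering (\ref{main}) therefore also holds
for gap scales defined in that way.

\section{Conclusions}

In the screened ladder approximation, the Overhauser effect in 2+1d does not need
a large number of colors. With two flavors it is present for every $N_c\ge2$, and
it is the faster instability from $N_c=4$ on. The reason lies in the quark
self-energy. Relative to it, the diquark attraction is reduced by $1/(N_c-1)$,
while the particle-hole attraction keeps its full strength. The density wave is
held back only by the curvature of the Fermi surface, whose importance is set by
$N_f/C_F$.

The picture at large $N_c$ also changes. In the regime where the expansion of
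Ref.~\cite{JZ} is reliable, no BCS instability is left to compete with. For
$N_c\ge10$, adding flavors takes the system through a single threshold, beyond
which the non-Fermi liquid has neither instability.

Several questions remain open. For two flavors, the smallest $N_c$ at which the
Overhauser mode leads is three or four, and our bounds do not decide which. The
interval (\ref{threshold}) is wide. The fastest linear mode need not determine the
ground state. A single density wave gaps only part of the Fermi surface~\cite{JZ},
so a comparison of energies requires the nonlinear problem with many wave vectors.
Oscillating modes and other channels, such as deformations of the Fermi
surface~\cite{Guo}, were not considered.

Finally, like Refs.~\cite{JZ,MSSW}, we have omitted vertex corrections and crossed
ladders. These are not suppressed by $g^2/\mu$ at the scale
$\omega_0$~\cite{AIM,SSLee}, and we have not established gauge independence. Such
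corrections could shift the critical numbers of colors and flavors in the full
theory.

\end{document}
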